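\documentclass[prl,twocolumn,tightenlines]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Nuclear Polarization Beyond the Overhauser Limit by Electrical Spin Injection in a Magnetic Field Gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a uniform magnetic field, the nuclear polarization produced by electrical spin injection cannot exceed the Overhauser limit set by the electrons. We show theoretically that a DC current and a static in-plane field below 500~Oe suffice to exceed this limit. The quantum well is placed in the field gradient of the ferromagnetic contact, close to a layer that relaxes nuclear spins. Nuclear spin flowing from the well to this layer cools the dipolar reservoir, which then polarizes the nuclei on the other side of the well. Without spin-lattice relaxation, the gain over the Overhauser limit has a closed form for any field profile and is unbounded, so a weakly polarized current can produce nearly complete nuclear polarization. With relaxation, the gain in a uniform gradient grows as $T_1^{1/4}$. It is between 2 and 3 for parameters representative of unstrained GaAs at low temperature.
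\end{abstract}

\maketitle

A spin-polarized current from a ferromagnet can polarize the nuclei of a semiconductor \cite{Johnson}. Strand {\it et al.} demonstrated this dynamical nuclear polarization (DNP) in Fe/Al$_x$Ga$_{1-x}$As quantum well (QW) devices at in-plane fields below 500~Oe \cite{Strand03}. They described the nuclear field by \cite{Paget77}
\begin{equation}
{\bf B}_N=b_N\frac{(\hat{\bf s}\cdot{\bf B}_a){\bf B}_a}{B_a^2+B_0^2},
\label{eq:old}
\end{equation}
where $\hat{\bf s}$ is the direction of the injected spin, ${\bf B}_a$ is the applied field, $B_0$ is of the order of the nuclear local field, and $b_N$ was fitted. Later work related $b_N$ to the measured electron polarization \cite{Strand05} and extended the method to lateral spin valves \cite{Lateral}, half-metallic injectors \cite{Uemura}, and single quantum dots \cite{Dots}.

These experiments share a ceiling. If the electrons flip nuclei of spin $I$ up and down at rates in the ratio $(1+p)/(1-p)$, the nuclear polarization $P=\langle I_\parallel\rangle/I$ saturates at the Overhauser limit \cite{Overhauser,OO}
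\begin{equation}
{\cal B}_I(2I\,{\rm artanh}\,p)\simeq P_0\equiv\tfrac23(I+1)p .
\label{eq:limit}
\end{equation}
Here ${\cal B}_I$ is the Brillouin function, and the second form holds for $p\ll1$. For nondegenerate electrons $p$ is their spin polarization along the field. The value $p=4\%$ quoted as a lower bound in Ref.~\cite{Strand03} corresponds to $P_0=6.7\%$ for $I=3/2$. Nearly complete nuclear polarization has been reached in GaAs quantum dots, but with optical pumping in a field of 10~T \cite{Millington}.

In this Letter we show that the resources used in Ref.~\cite{Strand03}, an Fe contact, a DC current and a small static field, can polarize nuclei beyond Eq.~\ref{eq:limit}. We obtain the gain in closed form when spin-lattice relaxation is absent, show that $P$ can then approach unity for small $p$, and determine how relaxation limits the gain. The results are derived from the standard equations of nuclear spin diffusion. They have not been tested experimentally.

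The equations are those of Genack and Redfield, who showed that spin diffusion in a field gradient exchanges energy with the dipolar reservoir \cite{GR,Eberhardt}. Dipolar order has been observed under optical pumping \cite{Michal}. Dementyev {\it et al.} attributed dipolar cooling during microwave DNP to transport through the gradients around impurities, and converted it into extra polarization with radio-frequency pulses \cite{Dementyev}. Picone {\it et al.} found the zero-current profiles of a closed system in a gradient and raised the question of using this separation for hyperpolarization \cite{Picone}. Cooling beyond the polarization of a bath is also known in algorithmic cooling and in few-qubit refrigerators \cite{Cooling}. What is new here, to our knowledge, is a continuously driven structure in which spin diffusion alone carries the polarization above that of its source, together with the solution for its gain.

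We consider a planar structure with growth direction $z$. At $z=0$ is a {\it sink}, a layer in which nuclear spins relax rapidly, for example because of paramagnetic impurities or unpolarized electrons. An undoped spacer separates it from a thin QW at $z=d$, which receives the injected electrons. Beyond the QW is an undoped {\it storage layer} of thickness $L$, terminated by a boundary that blocks spin diffusion. The static field is in the plane and collinear with the injected spin, so the electrons do not precess. Its magnitude $B(z)$ includes the stray field of the contact and is much larger than the secular dipolar local field $B_L$. We first treat one nuclear species, to linear order in $p$.

The nuclei are described by $P(z)$ and by the inverse dipolar temperature $\theta(z)=(I+1)\hbar\gamma_n/3k_BT_s$, where $\gamma_n$ is the gyromagnetic ratio. In units of $\hbar\gamma_nI$ per nucleus, the Zeeman and dipolar energies are $-BP$ and $-B_L^2\theta$. Flip-flops conserve the total spin and the total energy, so equilibrium requires both $\theta$ and $P-\theta B$ to be uniform. The currents of spin and of dipolar order, counted positive toward the sink, are \cite{GR}
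\begin{equation}
J=D(P'-\theta B'),\qquad N=K\theta',
\label{eq:currents}
\end{equation}
where primes denote $\partial_z$, $K=D_dB_L^2$, and $D$ and $D_d$ are the Zeeman and dipolar diffusion coefficients. The two conservation laws, supplemented by relaxation and pumping, give
\begin{align}
\dot P&=J'-\frac{P}{T_1}-\Lambda\,\delta(z-d)(P-P_0),\nonumber\\
B_L^2\dot\theta&=N'+JB'-\frac{B_L^2\theta}{T_d}-\xi\Lambda B_L^2\,\delta(z-d)\,\theta .
\label{eq:model}
\end{align}
Here $T_1$ and $T_d$ are the spin-lattice times of the two reservoirs, and $\Lambda$ is the hyperfine flip rate integrated across the QW. The last term is the destruction of dipolar order by the same electrons, with $\xi$ between 2 and 3 \cite{OO}. The term $JB'$ is a nuclear analog of the Peltier effect: spin that moves to lower field gains Zeeman energy, which it takes from the dipolar reservoir. The boundary conditions are $P=\theta=0$ at $z=0$ and $J=N=0$ at $z=d+L$. A subscript $w$ will denote values at the QW, and $e$ values at the far end of the storage layer. We take $P_0>0$.

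Multiplying Eqs.~\ref{eq:model} by $P$ and $\theta$, adding, and integrating by parts gives
\begin{multline}
\frac12\frac{d}{dt}\int(P^2+B_L^2\theta^2)\,dz
=\Lambda\left[P_w(P_0-P_w)-\xi B_L^2\theta_w^2\right]\\
-\int\left(\frac{J^2}{D}+\frac{N^2}{K}+\frac{P^2}{T_1}+\frac{B_L^2\theta^2}{T_d}\right)dz .
\label{eq:balance}
\end{multline}
The difference of two solutions obeys this identity with $P_0=0$. The right side is then negative unless $J=N=0$, in which case the sink forces $\theta=P=0$. The steady state is therefore unique and stable. In that state the bracket in Eq.~\ref{eq:balance} is nonnegative, so
\begin{equation}
0\le P_w\le P_0,\qquad B_L|\theta_w|\le P_0/(2\sqrt\xi).
\label{eq:well}
\end{equation}
The nuclei inside the QW thus always respect the Overhauser limit. In a uniform field so do all the others. Away from the QW one then has $DP''=P/T_1$, so $P$ is convex wherever it is positive, and the boundary conditions place its maximum at the QW.

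A gradient removes this restriction. Let $u(z)=B_w-B(z)$, and let $\Delta$ and $\sigma^2$ be the mean and variance of $u$ over the spacer. We neglect spin-lattice relaxation in the spacer for now. In the steady state $J$ then has a constant value $J_s$ there, and $N'=-J_sB'$ integrates to $N=N_s+J_su$, where $N_s$ is the value just below the QW. Since $\theta(0)=u(d)=0$, integration by parts gives $\int_0^d\theta B'dz=\int_0^d\theta'u\,dz$. Integrating Eqs.~\ref{eq:currents} across the spacer, we find
\begin{align}
\theta_w&=\frac dK\,(N_s+\Delta J_s),\nonumber\\
P_w&=\frac dD J_s+\frac dK\left[\Delta N_s+(\Delta^2+\sigma^2)J_s\right].
\label{eq:spacer}
\end{align}
If $J_+$ and $N_+$ are the currents just above the QW, the delta functions in Eqs.~\ref{eq:model} require
\begin{equation}
J_s=J_++\Lambda(P_0-P_w),\quad N_s=N_+-\xi\Lambda B_L^2\theta_w .
\label{eq:jump}
\end{equation}

Suppose first that $T_1,T_d\to\infty$. Then $J=N=0$ throughout the storage layer. With $\eta=\xi\Lambda d/D_d$ and $y=J_sd/K$, Eqs.~\ref{eq:spacer} and \ref{eq:jump} become
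\begin{gather*}
(1+\eta)\theta_w=\Delta y,\qquad P_0-P_w=\xi B_L^2y/\eta,\\
P_w=y\left[\frac{\Delta^2}{1+\eta}+\sigma^2+\frac{D_d}{D}B_L^2\right].
\end{gather*}
Adding the last two relations determines $y$, and hence
\begin{gather}
\theta_w=P_0\frac{\Delta}{\Delta^2+B_c^2},\label{eq:theta}\\
B_c^2=(1+\eta)\left[\sigma^2+\left(\frac{D_d}{D}+\frac\xi\eta\right)B_L^2\right].\nonumber
\end{gather}
In the storage layer $\theta=\theta_w$ and $P'=\theta_wB'$. The gain $g=P/P_0$ is therefore
\begin{equation}
g(z)=1+\frac{\Delta\,[B(z)-B_w]-\xi(1+\eta^{-1})B_L^2}{\Delta^2+B_c^2}.
\label{eq:gain}
\end{equation}

Equation~\ref{eq:gain} is our central result. It has no restriction on the field profile or on the pumping strength. The Overhauser limit is exceeded wherever
\[
\Delta\,[B(z)-B_w]>\xi(1+\eta^{-1})B_L^2,
\]
and beyond this threshold the gain increases linearly with $B(z)$, without bound. For a monotonic profile the sign of the gradient is irrelevant, since reversing it changes the signs of both $\Delta$ and $B-B_w$. The sink is essential: without it the steady state would be $P=P_0$, $\theta=0$.

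The comparison with Eq.~\ref{eq:old} shows where the gain comes from. That formula describes a spin temperature $\theta=P_0B_a/(B_a^2+B_0^2)$, multiplied by the same field $B_a$ to give the polarization, and the product is always less than $P_0$. Equation~\ref{eq:theta} has the same form, with the mean field drop $\Delta$ in place of $B_a$. The temperature is now set by one field difference and the polarization by another, which can be much larger.

The result extends to large nuclear polarization. For $p\ll1$ the QW and the spacer remain in the linear regime however large $L$ is, because their state does not depend on $L$. The storage layer carries no current. It is therefore in equilibrium, whatever its transport coefficients are at high polarization, with density matrix
\[
\rho\propto\exp\Big[\sum_j\mu(z_j)I_{j\parallel}-H_d/k_BT_s\Big],
\]
where $H_d$ is the secular dipolar Hamiltonian and both $T_s$ and $\mu-\hbar\gamma_nB/k_BT_s$ are uniform. These two constants are fixed by continuity at the QW, where $\mu=3P/(I+1)$. This gives $\mu(z)=2p\,g(z)$. The dipolar term in the exponent is of order $B_L\theta_w$ per spin, which is $O(p)$ by Eq.~\ref{eq:well}. To leading order in $p$ at fixed $pg$,
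\begin{equation}
P(z)={\cal B}_I[2Ip\,g(z)].
\label{eq:full}
\end{equation}
The stored nuclei behave as if pumped by electrons of polarization $\tanh(pg)$. In the absence of spin-lattice relaxation, a sufficiently thick storage layer in a rising field approaches complete polarization at its far end for arbitrarily small $p$.

Spin-lattice relaxation limits the useful thickness. We return to the linear regime and take a uniform gradient $B'=G$, for which $\Delta=Gd/2$ and $\sigma^2=G^2d^2/12$. Substituting $P,\theta\propto e^{qz}$ in the steady-state form of Eqs.~\ref{eq:model} gives
\begin{gather}
\left(q^2-\frac1{DT_1}\right)\left(q^2-\frac1{D_dT_d}\right)=-\frac4{\ell^4},\label{eq:modes}\\
\ell=(4KT_1/G^2)^{1/4}.\nonumber
\end{gather}
The quartic dependence on $q$ is the one that produces subdiffusion in tilted optical lattices \cite{Tilt}.

To find the gain for long $T_1$, we hold $T_1/T_d$, $X=L/\ell$ and all other material and spacer parameters fixed. In the storage layer we write
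\begin{gather*}
z=d+\ell s,\qquad P=\ell\,\Pi,\qquad \varphi=G\theta,\\
N=\frac{K}{G\ell}\,n,\qquad J=\frac{K}{G^2\ell^2}\,j .
\end{gather*}
The steady-state equations become
\begin{align*}
\partial_s\Pi&=\varphi+\frac{K}{DG^2\ell^2}\,j, & \partial_s\varphi&=n,\\
\partial_sn&=-j+\frac{4T_1B_L^2}{T_dG^2\ell^2}\,\varphi, & \partial_sj&=4\Pi,
\end{align*}
with $n=j=0$ at $s=X$. At the QW, $\Pi(0)=P_w/\ell$, while $N_+$ and $J_+$ carry factors $\ell^{-1}$ and $\ell^{-2}$. Relaxation in the spacer enters at order $\ell^{-4}$. The matching conditions thus form a finite linear system whose coefficients are analytic in $1/\ell$.

At $1/\ell=0$ this system separates. The spacer has the solution found above, with $\theta_w$ given by Eq.~\ref{eq:theta}. The storage layer obeys the equation of a clamped beam on an elastic foundation,
\[
\partial_s^4\Pi=-4\Pi,\qquad \Pi(0)=0,\qquad \partial_s\Pi(0)=G\theta_w,
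\]
with $\partial_s^2\Pi=\partial_s^3\Pi=0$ at $s=X$. In terms of $v=X-s$, the conditions at the far end leave
\[
\Pi=A\cosh v\cos v+A_1(\cosh v\sin v+\sinh v\cos v).
\]
The two conditions at $s=0$ have determinant $\cosh^2X+\cos^2X$, up to sign, which never vanishes. The limiting system is therefore nonsingular, and corrections to its solution are $O(1/\ell)$. Solving for $A$, we obtain
\begin{gather}
\frac{P_e}{P_0}=f(X)\,\frac{G\ell\,\Delta}{\Delta^2+B_c^2}+O(1),\label{eq:law}\\
f(X)=\frac{\cosh X\sin X+\sinh X\cos X}{\cosh^2X+\cos^2X}.\nonumber
\end{gather}
Since $f(0.9)\approx f(1)\approx0.72$, a storage layer with $L\approx\ell$ has a gain that grows without limit as $T_1^{1/4}$. A blocking boundary is helpful but not required. For $L=\infty$ the decaying solution is $\Pi=G\theta_we^{-s}\sin s$, and the peak gain is given by Eq.~\ref{eq:law} with $f$ replaced by $e^{-\pi/4}/\sqrt2=0.32$.

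The contact itself can supply the gradient. A strip of width $w$ and thickness $t$, magnetized across its width, is equivalent to two lines of magnetic charge. At depth $h$ below its center it produces an in-plane field of magnitude $\mu_0Mtw/[2\pi(h^2+w^2/4)]$. For the 5~nm Fe film of Ref.~\cite{Strand03}, with $\mu_0M=2.1$~T and $w=300$~nm, this field is about 170~G at $h=87$~nm. Its gradient lies between 0.91 and 0.97~G/nm for $65<h<110$~nm.

For an estimate we take $G=1$~G/nm, $B_L=1$~G \cite{Paget77}, $D=10$~nm$^2$/s \cite{Paget82}, and $\xi=2$. We assume $D_d=4D$, close to the ratio measured in CaF$_2$ \cite{Boutis}. We use $T_1=10^4$~s, as has been reached in Fe/GaAs devices below 1~K \cite{Kolbl}, and assume $T_d=T_1/4$. A pumping time of 10~s \cite{Strand05} over an effective width of 2~nm gives $\Lambda=0.2$~nm/s. With $d=10$~nm, these values give $\ell=35.6$~nm, $\Delta=5$~G and $B_c^2=35.6$~G$^2$. For $L=32$~nm the leading term of Eq.~\ref{eq:law} is 2.1.

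Because $\ell/d$ is not large here, we also solve the storage layer without the expansion. Since $D_dT_d=DT_1$, Eq.~\ref{eq:modes} has the root $q^2=1/DT_1+ik^2$, with $k^2=2/\ell^2$. Let $x=d+L-z$, $C=\cosh qx$ and $S=q^{-1}\sinh qx$. Direct substitution shows that the solution with $J=N=0$ at $x=0$ is
\begin{align}
P&=P_e\,{\rm Re}\,C-G\theta_e\,k^{-2}\,{\rm Im}(q^2S),\nonumber\\
G\theta&=P_e\,k^2\,{\rm Im}\,S+G\theta_e\,{\rm Re}\,C .
\label{eq:exact}
\end{align}
At $x=L$ we have $C=0.896+0.805i$ and $S=(31.36+8.62i)$~nm. Relaxation in the spacer is negligible, as $d/T_1=0.005\Lambda$. Inserting Eqs.~\ref{eq:exact} and their currents into Eqs.~\ref{eq:spacer} and \ref{eq:jump} gives, with $G\theta_e$ in nm$^{-1}$,
\begin{align*}
0.2556\,P_e-7.064\,G\theta_e&=0.250\,P_0,\\
2.668\,P_e-90.74\,G\theta_e&=1.867\,P_0 .
\end{align*}
The solution is $P_e=2.2P_0$, with $P_w=0.59P_0$. For $\Lambda=1$~nm/s the same steps give $P_e=2.9P_0$. At $p=4\%$ these correspond to nuclear polarizations of about 15\% and 20\%, compared with the limit of 6.7\%. Saturation is far more demanding. At $p=0.1$, Eq.~\ref{eq:full} reaches $P=0.9$ at $g\approx10$. With the first set of spacer parameters this takes a field difference of only about 120~G, but $\ell$ reaches the required thickness only for $T_1>10^6$~s.

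The unbounded gain of Eq.~\ref{eq:gain} does not depend on having an ideal sink or a single isotope. A sink of finite strength $\Lambda_s$ imposes $J=\Lambda_sP$ and $N=\xi\Lambda_sB_L^2\theta$ at $z=0$. In Eqs.~\ref{eq:spacer} this adds $1/\Lambda_s$ to $d/D$, and adds a sheet of weight $D_d/\xi\Lambda_s$ at $z=0$ to the integrals of $N$ and $Nu$. For a strictly monotonic field the mean of $u$ remains nonzero, and so does $\theta_w$.

In GaAs, three isotopes of equal spin share one dipolar reservoir. Let them have abundances $c_a$ and relative gyromagnetic ratios $r_a$. Then $J_a=D_a(P_a'-r_a\theta B')$, and the Peltier term is $YB'$ with $Y=\sum_ac_ar_aJ_a$. The derivation of Eq.~\ref{eq:theta} now gives
\[
\theta_w=\frac{\Delta Yd}{(1+\eta)K},\qquad P_0=R_aJ_a+r_aRY,
\]
where $R_a=\Lambda_a^{-1}+d/D_a$, $R=(d/K)[\sigma^2+\Delta^2/(1+\eta)]$, and $\eta$ measures the total dipolar relaxation in the QW. Multiplying the second relation by $c_ar_a/R_a$ and summing,
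\[
Y=P_0\frac{\sum_ac_ar_a/R_a}{1+R\sum_ac_ar_a^2/R_a}.
\]
All the $r_a$ are positive in GaAs, so $Y>0$. Each polarization therefore rises across the storage layer by $r_a\theta_w[B(z)-B_w]$, and the three contributions to the nuclear field add.

The enhanced polarization lies outside the injection QW. It could be measured with a second QW at the far end of the storage layer, kept empty during pumping and then probed by the precession method of Ref.~\cite{Strand03}. The signature is a steady-state polarization that increases with distance from the source, which ordinary diffusion cannot produce. By Eq.~\ref{eq:balance}, the time constant for reaching this state is at most the larger of $T_1$ and $T_d$.

Our numerical estimates are less general than the formulas. They treat GaAs as one effective species and neglect the Knight field and lateral variations of $B$, the latter requiring a mesa narrower than the contact. They also assume small quadrupole splittings, since strain and alloy disorder slow spin diffusion and enlarge the non-Zeeman reservoir. The effective $B_0$ of about 30~G fitted in Ref.~\cite{Strand05} suggests that those alloy structures would not qualify as grown.

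The polarization of the injected electrons thus need not limit the nuclear polarization that a ferromagnetic contact can produce. In the structure described here, the limit is set by the ratio of the field change across the length $\ell$ to the field scale $(\Delta^2+B_c^2)/\Delta$ of the spacer. It remains to be determined whether nonuniform gradients or several stages can improve on the $T_1^{1/4}$ law, and how quadrupole splittings modify the transport of dipolar order in real heterostructures.

\begin{thebibliography}{99}

\bibitem{Johnson} M. Johnson, Appl. Phys. Lett. {\bf 77}, 1680 (2000).

\bibitem{Strand03} J. Strand, B. D. Schultz, A. F. Isakovic, C. J. Palmstr{\o}m, and P. A. Crowell, Phys. Rev. Lett. {\bf 91}, 036602 (2003); cond-mat/0302391.

\bibitem{Paget77} D. Paget, G. Lampel, B. Sapoval, and V. I. Safarov, Phys. Rev. B {\bf 15}, 5780 (1977).

\bibitem{Strand05} J. Strand {\it et al.}, Phys. Rev. B {\bf 72}, 155308 (2005); cond-mat/0501096.

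\bibitem{Lateral} G. Salis, A. Fuhrer, and S. F. Alvarado, Phys. Rev. B {\bf 80}, 115332 (2009); M. K. Chan {\it et al.}, Phys. Rev. B {\bf 80}, 161206(R) (2009); K. D. Christie {\it et al.}, arXiv:1406.0436.

\bibitem{Uemura} T. Uemura {\it et al.}, Phys. Rev. B {\bf 91}, 140410(R) (2015).

\bibitem{Dots} P. Asshoff {\it et al.}, Phys. Rev. B {\bf 84}, 125302 (2011); F. Cadiz {\it et al.}, Nano Lett. {\bf 18}, 2381 (2018).

\bibitem{Overhauser} A. W. Overhauser, Phys. Rev. {\bf 92}, 411 (1953).

\bibitem{OO} M. I. D'yakonov and V. I. Perel', in {\it Optical Orientation}, edited by F. Meier and B. P. Zakharchenya (North-Holland, Amsterdam, 1984).

\bibitem{Millington} P. Millington-Hotze {\it et al.}, Nat. Commun. {\bf 15}, 985 (2024); arXiv:2302.05489.

\bibitem{GR} A. Z. Genack and A. G. Redfield, Phys. Rev. Lett. {\bf 31}, 1204 (1973); Phys. Rev. B {\bf 12}, 78 (1975).

\bibitem{Eberhardt} For measurements of spin diffusion in a strong gradient, see K. W. Eberhardt {\it et al.}, Phys. Rev. Lett. {\bf 99}, 227603 (2007).

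\bibitem{Michal} C. A. Michal and R. Tycko, Phys. Rev. Lett. {\bf 81}, 3988 (1998).

\bibitem{Dementyev} A. E. Dementyev, D. G. Cory, and C. Ramanathan, Phys. Rev. B {\bf 77}, 024413 (2008); arXiv:0705.4671.

\bibitem{Picone} R. A. R. Picone, J. L. Garbini, and J. A. Sidles, J. Magn. Magn. Mater. {\bf 374}, 440 (2015); arXiv:1310.7540.

\bibitem{Cooling} P. O. Boykin {\it et al.}, Proc. Natl. Acad. Sci. U.S.A. {\bf 99}, 3388 (2002); N. Linden, S. Popescu, and P. Skrzypczyk, Phys. Rev. Lett. {\bf 105}, 130401 (2010).

\bibitem{Tilt} E. Guardado-Sanchez {\it et al.}, Phys. Rev. X {\bf 10}, 011042 (2020).

\bibitem{Paget82} D. Paget, Phys. Rev. B {\bf 25}, 4444 (1982).

\bibitem{Boutis} G. S. Boutis, D. Greenbaum, H. Cho, D. G. Cory, and C. Ramanathan, Phys. Rev. Lett. {\bf 92}, 137201 (2004).

\bibitem{Kolbl} D. K\"olbl {\it et al.}, Phys. Rev. Lett. {\bf 109}, 086601 (2012); arXiv:1109.6332.

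\end{thebibliography}

\end{document}
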